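\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MaxSP}{\mathsf{MaxSP}}
\newcommand{\MinSP}{\mathsf{MinSP}}
\newcommand{\OptSP}{\mathsf{OptSP}}
\newcommand{\SMax}{\textup{Sparse MaxIP}}
\newcommand{\SMin}{\textup{Sparse MinIP}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Dec}{\mathcal D}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\opt}{opt}

\title{Tighter Fine-Grained Completeness for Optimization in P}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
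\maketitle

\begin{abstract}
Bringmann, Cassis, Fischer and K\"unnemann (APPROX 2021) proved that Sparse Maximum Inner Product is complete for $\MaxSP$, whose core problems have the form $\max_{x_1,\dots,x_k}\#\{y:\phi(x_1,\dots,x_k,y)\}$. Their reduction turns a $c$-approximation in time $O(m^{2-\delta})$ into a $(c+\varepsilon)$-approximation in time about $m^{k-\delta/(9(k+1))}$. We give a deterministic reduction that keeps the ratio and whose saving grows linearly with $k$. Our results are:
\begin{itemize}
\item An $O(m^{2-\delta})$-time algorithm for Sparse Maximum Inner Product solves these problems, and their minimization versions, in time $\Ot(m^{k-\lfloor k/2\rfloor\delta})$. This holds for all odd $k$, for even $k$ when $\delta\le 1-2/k$, and for all $k$ when no predicate relates two of the variables $x_i$. In the remaining case the exponent is larger by at most $\delta^2/(1+\delta)$.
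\item The same time bounds hold for approximation, with the ratio $c$ preserved exactly. This answers a question of Bringmann et al.
\item Sparse Maximum and Minimum Inner Product have the same time exponent.
\end{itemize}
The main tool expresses the differences of sparse sets as inner products of sparse $0$-$1$ vectors, exactly and with polylogarithmic overhead.
\end{abstract}

\section{Introduction}

A fine-grained completeness theorem says that a faster algorithm for one problem speeds up a whole class. How much of the speed-up reaches the class depends on the reduction. This paper studies that amount for the polynomial-time optimization classes $\MaxSP$ and $\MinSP$.

\paragraph{The Classes MaxSP and MinSP.}
Following the logical definition of $\mathsf{MaxSNP}$~\cite{PY91}, Bringmann, Cassis, Fischer and K\"unnemann~\cite{BCFK21} defined $\MaxSP_{k,\ell}$ to consist of the formulas
\[
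 \psi=\max_{x_1,\dots,x_k}\#\{(y_1,\dots,y_\ell):\phi(x_1,\dots,x_k,y_1,\dots,y_\ell)\},
\]
with $\phi$ quantifier-free. The input is an explicitly listed relational structure of size $m$. The class $\MinSP_{k,\ell}$ has $\min$ in place of $\max$. Examples include nearest and furthest pairs in the Hamming metric, optimization versions of $k$-XOR, and finding an edge that lies in the most triangles.

The baseline running time is $O(m^{k+\ell-1})$. For $\ell\ge2$ it can be improved unconditionally to $O(m^{k+\ell-3/2})$ \cite[Appendix~B]{BCFK21}, so the completeness question concerns $\ell=1$. We treat only this case and write $\MaxSP_k$ and $\MinSP_k$ for the two classes, and $\OptSP_k$ for their union. A formula is \emph{cross-free} if none of its atoms contains two different variables $x_i,x_j$. All vector-definable problems of~\cite{BCFK21} are cross-free, including the following one.

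\begin{problem}[Sparse MaxIP]
The input consists of two families $A,B$ of $0$-$1$ vectors, possibly of different cardinalities, where each vector is given by the list of its ones. Its size $m$ is the number of vectors plus the number of ones. The output is $\max_{a\in A,b\in B}\langle a,b\rangle$.
\end{problem}

\SMin{} asks for the minimum instead, and Sparse Orthogonal Vectors (Sparse OV) asks whether the minimum is zero.

\paragraph{Previous Completeness Results.}
Gao, Impagliazzo, Kolokolova and Williams~\cite{GIKW19} showed that Sparse OV is complete for first-order model checking. The main theorem of~\cite{BCFK21} is the counterpart for optimization: if \SMax{} is solvable in time $O(m^{2-\delta})$, then every $\MaxSP_k$ formula is solvable in time $\Ot(m^{k-\delta'})$. The proof gives
\[
 \delta'=\frac{\delta}{9(k+1)}.
\]
It turns a $c$-approximation into a $(c+\varepsilon)$-approximation, and a reduction that preserves the ratio exactly is posed there as an open problem. Chen and Williams~\cite{CW19} proved that maximum and minimum inner product are subquadratically equivalent in moderate dimension. A later paper~\cite{BCFK22} classifies the approximability of formulas over a single binary relation. We know of no improvement to the parameters of the completeness theorem itself.

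\paragraph{Recent Algorithms.}
In 2026, refutations were announced for the 3SUM and APSP hypotheses~\cite{AW26}, for ETH and SETH~\cite{Cla26,OAI26}, and for the Hyperclique Hypothesis~\cite{Fis26,ALPPW26}. The last of these gives faster algorithms for certain first-order optimization problems~\cite{Fis26}. The OV conjecture remains open (see~\cite{Chu26}), and to our knowledge no strongly subquadratic algorithm for \SMax{} is known. With SETH gone, completeness is a main remaining reason to believe that the problem is hard. Should it turn out to be easy, the value of $\delta'$ determines what is gained for the class.

\subsection{Our Results}

Our main theorem replaces $\delta/(9(k+1))$ by $\lfloor k/2\rfloor\delta$.

\begin{theorem}[Exact Optimization]\label{thm:exact}
Let $0<\delta\le1$ and $k\ge2$. If \SMax{} or \SMin{} can be solved in time $\Ot(m^{2-\delta})$, then every $\psi\in\OptSP_k$ can be solved in time $\Ot(m^{k-\delta'})$. Here
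\[
 \delta'=\lfloor k/2\rfloor\,\delta
\]
if $k$ is odd, or $\delta\le1-2/k$, or $\psi$ is cross-free. In the remaining case,
\[
 \delta'=\frac{k\delta}2-\frac{\delta\eta}{1+\eta},\qquad\text{where }\eta=1-\frac{k(1-\delta)}2\in(0,\delta].
\]
\end{theorem}

In particular, $\delta'=\lfloor k/2\rfloor\delta$ for all $k\ge3$ and $\delta\le1/2$. For $k=2$ we always have $\delta'\ge\delta/(1+\delta)$, compared with $\delta/27$ before. For even $k$, the bound $m^{k-k\delta/2}$ is the cost of a single call on an instance of size $m^{k/2}$. This is what split-and-list achieves for the plain $k$-wise inner product. The theorem says that negations, hyperedges and relations among the $x_i$ cost nothing more in the stated range.

\begin{theorem}[Approximation]\label{thm:approx}
Let $c\ge1$, $0<\delta\le1$ and $k\ge2$. If \SMax{} can be $c$-approximated in time $\Ot(m^{2-\delta})$, then every $\psi\in\MaxSP_k$ can be $c$-approximated in time $\Ot(m^{k-\delta'})$, with $\delta'$ as in Theorem~\ref{thm:exact}. The same holds for \SMin{} and $\MinSP_k$.
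\end{theorem}

Both reductions are deterministic.

\paragraph{Consequences.}
Call the infimum of all $e$ such that a problem is solvable in time $O(m^e)$ its \emph{exponent}. Since both inner product problems are cross-free $\OptSP_2$ formulas, Theorem~\ref{thm:exact} is optimal for that subclass.

\begin{corollary}\label{cor:exponent}
\SMax{} and \SMin{} have the same exponent, and it is the largest exponent of any cross-free $\OptSP_2$ formula.
\end{corollary}

The ratio can also be improved at the price of a smaller saving. This uses the standard tensoring trick (see, e.g.,~\cite{Val15,Che18}), which would also remove the $\varepsilon$ from~\cite{BCFK21} at a further loss in the exponent. Theorem~\ref{thm:approx} needs no such loss.

\begin{corollary}\label{cor:amplify}
Let $c>1$, $\varepsilon>0$ and $r=\lceil\log c/\log(1+\varepsilon)\rceil$. Under the hypothesis of Theorem~\ref{thm:approx}, its conclusion holds with $1+\varepsilon$ in place of $c$ and $\delta/(2r)$ in place of $\delta$.
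\end{corollary}

For decision problems we obtain one bound for all $k$ and $\delta$. It is a quantitative version of the theorem of Gao et al.\ for the quantifier prefix $\exists^k\forall$.

\begin{theorem}[Model Checking]\label{thm:mc}
Let $0<\delta\le1$ and $k\ge2$. If Sparse OV can be solved in time $\Ot(m^{2-\delta})$, then every first-order property with quantifier prefix $\exists^k\forall$ can be model-checked in time
\begin{equation}\label{eq:ideal}
 \Ot\big(m^{k-\lfloor k/2\rfloor\delta}+m^{(k+1)/2}\big).
\end{equation}
\end{theorem}

\paragraph{What Remains Open.}
The natural goal is the bound~\eqref{eq:ideal} for all of $\OptSP_k$. Its second term is the cost of listing all $(k+1)$-cliques in a graph with $m$ edges. Theorem~\ref{thm:exact} reaches this goal except when $k$ is even, $\psi$ is not cross-free, and $1-2/k<\delta<1$. We could not close that window, which for $k=2$ contains every $\delta<1$. We also prove no matching lower bound for $k\ge3$. Finally, our reduction loses polylogarithmic factors, so it does not improve the unconditional lower-order speed-ups of~\cite{BCFK21}.

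\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$ and work on a word RAM. The notation $\Ot(\cdot)$ hides polylogarithmic factors in the input size $m$, and constants may depend on the formula. Everything we construct has size $m^{O(1)}$. Dictionaries are balanced search trees.

\paragraph{Instances.}
Let $\psi=\opt_{x_1,\dots,x_k}\#\{y:\phi(x_1,\dots,x_k,y)\}$, where $\opt$ is $\max$ or $\min$. We write $\Val(x_1,\dots,x_k)$ for the number of satisfying $y$, and $\OPT$ for the optimal value. After copying objects and relations a constant number of times, we may assume that the variables range over disjoint sets $X_1,\dots,X_k,Y$, and that each atom has its own relation, with one column for each variable in the atom. We let $m$ be a power of two that bounds the number of objects plus the number of records.

The \emph{degree} of $x\in X_i$ is one plus the number of records containing $x$. The degrees in $X_i$ sum to at most $m$. Objects $x\in X_i$ and $x'\in X_j$ with $i\ne j$ are \emph{adjacent} if some record contains both. An object of degree $s$ is adjacent to at most $s$ objects of $X_j$ and shares a record with at most $s$ objects of $Y$. There are at most $m$ adjacent pairs in $X_i\times X_j$, and none in a cross-free instance.

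To \emph{fix} $x_i$ to an object $x$, we keep only the records with entry $x$ in each relation that has a column $x_i$, and then delete that column. A relation without columns becomes a truth value. This takes time $\Ot(m)$, removes one variable, and increases neither the size nor any degree.

An instance is \emph{regular} if there are powers of two $m\ge s_1\ge\dots\ge s_k\ge1$ such that all degrees in $X_i$ are at most $s_i$ and
\[
 |X_i|\le n_i:=2m/s_i .
\]
Group each $X_i$ by its degrees, rounded up to powers of two, and rename the variables for each combination of groups. This splits any instance into $O(\log^k m)$ regular ones. If all degrees are at most $D$, then each of these has $s_1\le2D$.

\paragraph{Approximation.}
A $c$-approximation is a number in $[\OPT/c,\OPT]$ for maximization and in $[\OPT,c\cdot\OPT]$ for minimization. For minimization we also allow $c=\infty$, meaning a nonnegative number that is zero if and only if $\OPT=0$. We use two facts, which hold for every $c$.
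\begin{enumerate}
\item If the search space is a union of parts, then the best of the $c$-approximations for the parts is a $c$-approximation for the whole.
\item If $z$ is a $c$-approximation of $\OPT$ and $\Delta\ge0$, then $\Delta+z$ is a $c$-approximation of $\Delta+\OPT$.
\end{enumerate}
If the assumed inner product algorithm is randomized, we take the median of $O(\log m)$ runs for each call, and the resulting algorithm is correct with high probability.

\paragraph{Dyadic Intervals.}
Let $n=2^\lambda$ and $W=\{0,\dots,n-1\}$. The \emph{dyadic intervals} are the sets $\{i2^j,\dots,(i+1)2^j-1\}\subseteq W$. They form a binary tree, and each point lies in $\lambda+1$ of them. For $N\subseteq W$ and a power of two $r\le n$, consider the dyadic intervals that avoid $N$ and have length at most $n/r$. Let $\Dec_r(N)$ be the set of inclusion-maximal ones.

\begin{lemma}\label{lem:dyadic}
The intervals in $\Dec_r(N)$ partition $W\setminus N$. There are at most $r+\lambda|N|$ of them, and they can be listed in time $\Ot(r+|N|)$.
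\end{lemma}
\begin{proof}
Dyadic intervals are nested or disjoint, and singletons are dyadic, so we get a partition. At most $r$ members have length $n/r$. The sibling of any shorter member meets $N$, by maximality, and at most $\lambda|N|$ dyadic intervals other than $W$ meet $N$. A top-down search from the intervals of length $n/r$ lists all members.
\end{proof}

\section{Technical Overview}

Let $k=2h$. We list all $h$-tuples for the first half of the variables and all $h$-tuples for the second half, and turn each tuple into a sparse vector. The value of a $k$-tuple should then be an inner product, up to an offset. There are two obstacles.

\paragraph{Negation.}
A formula may count the elements of a set $P$ that lie outside a set $N$, and the complement of a sparse set is dense. But that complement is a disjoint union of few dyadic intervals. Hence $|P\setminus N|=\sum_{I\in\Dec_1(N)}|P\cap I|$, which is an inner product of sparse \emph{integer} vectors. To make the entries Boolean, we first spread the universe over buckets so that each $P$ has $O(\log m)$ elements per bucket. We then give each of these elements its own slot. The result is exact and has polylogarithmic overhead. Elements outside both sets are counted by an offset. We arrange for this offset to be nonnegative, so that approximation ratios are preserved.

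\paragraph{Adjacency.}
The inner product ignores records that connect the two halves. Tuples containing an adjacent pair are handled by recursion: there are only $O(m)$ such pairs, and fixing one removes two variables. It remains to hide these tuples from the inner product algorithm. We partition all other tuples into rectangles, again by dyadic intervals, and solve each rectangle separately.

Smaller instances give smaller savings, so this has a cost. The cost is paid by slack in the listing step. If all degrees are $s$, then one half has about $(m/s)^h$ tuples with $O(s)$ entries each. Its total size is about $m^h/s^{h-1}$, which is below our budget of $m^h$ once $h\ge2$. For unequal degrees we sort the variables by degree and choose carefully which variable of each pair is cut into intervals. For $h=1$ there is no slack, which explains the loss for $k=2$.

\paragraph{Comparison to Previous Work.}
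Like~\cite{GIKW19,BFK19,BCFK21}, we treat adjacent tuples separately and pass through an intermediate problem on sets. Ours is a two-party variant of the Hybrid Problem of~\cite{BCFK21}. That paper makes complementation affordable by hashing to a small universe, which enlarges the vectors polynomially and introduces an additive error. It removes adjacency by cutting the input into blocks of size $m^{1/(k+1)}$. We replace both steps.

The individual ingredients have precedents. Split-and-list goes back to~\cite{Wil05,PW10}, and separating objects by degree is classical~\cite{AYZ97}. In database theory, the gaps of a relation have been described by dyadic boxes~\cite{ANRR16}, and negated relations of bounded degree have been covered by rectangles~\cite{ANOS19}. The spreading step uses Raghavan's pessimistic estimators~\cite{Rag88}.

\section{The Reduction}

Throughout this section we fix a direction $\opt$, a ratio $c$ and a constant $0<\delta\le1$. The \emph{oracle} is an algorithm that $c$-approximates the sparse inner product problem of that direction in time $\Ot(m^{2-\delta})$. For $h\ge1$ put
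\[
 \eta_h=\max\{0,\ 1-h(1-\delta)\},
\]
so that $0\le\eta_h\le\eta_1=\delta$. All results follow from the next lemma.

\begin{lemma}\label{lem:main}
Let $k=2h\ge2$ and $1\le D\le m$. An instance with $k$ variables $x_i$ in which all degrees are at most $D$ can be $c$-approximated in time $\Ot(m^{k-h\delta}D^{\eta_h})$. A cross-free instance can be $c$-approximated in time $\Ot(m^{k-h\delta})$.
\end{lemma}

Section~\ref{sec:cons} derives the theorems from this lemma. Section~\ref{sec:pair} defines the intermediate problem, Section~\ref{sec:toip} solves it with the oracle, and Section~\ref{sec:topair} proves Lemma~\ref{lem:main}. We also use the following routine fact, proved in Appendix~\ref{app:eval}.

\begin{lemma}\label{lem:eval}
In a regular instance with $k=2$, after $\Ot(m)$ preprocessing time, any value $\Val(x_1,x_2)$ can be computed in time $\Ot(s_2)$. Hence all adjacent pairs can be evaluated in time $\Ot(ms_2)$, and all pairs in time $\Ot(m^2/s_1)$.
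\end{lemma}

\subsection{Consequences}\label{sec:cons}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
We may assume that the instance is regular. The proof also covers $c=\infty$.

Let $k=2h+1$ be odd. Fix $x_1$ in each of at most $2m/s_1$ ways. In the resulting instances all degrees are at most $s_1$. By Lemma~\ref{lem:main}, and since $\eta_h\le1$, the total time is
\[
 \Ot\Big(\frac m{s_1}\cdot m^{2h-h\delta}s_1^{\eta_h}\Big)\le\Ot(m^{k-h\delta}).
\]

Let $k=2h$ be even. If $\psi$ is cross-free, Lemma~\ref{lem:main} gives the claim. If $\delta\le1-2/k$, then $\eta_h=0$ and we apply the lemma with $D=m$. Otherwise $\eta_h$ is the number $\eta$ of Theorem~\ref{thm:exact}, and we set $D=m^{\delta/(1+\eta)}$. If $s_1\le D$, the lemma gives time $\Ot(m^{k-h\delta+\delta\eta/(1+\eta)})$. If $s_1>D$ and $k\ge4$, we fix $x_1$ and use the odd case, in time
\[
 \Ot\Big(\frac mD\cdot m^{k-1-(h-1)\delta}\Big)=\Ot\big(m^{k-h\delta+\delta\eta/(1+\eta)}\big).
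\]
If $s_1>D$ and $k=2$, Lemma~\ref{lem:eval} gives the same bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact} and Corollary~\ref{cor:exponent}]
Apply Theorem~\ref{thm:approx} with $c=1$. Negating $\phi$ replaces each value $v$ by $|Y|-v$ and keeps cross-free formulas cross-free. So an exact oracle for either direction serves both. The corollary is the cross-free case with $k=2$, applied to both inner product problems.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:amplify}]
Let $\beta=\delta/(2r)$. By Theorem~\ref{thm:approx}, it suffices to $(1+\varepsilon)$-approximate the inner product problem in time $\Ot(m^{2-\beta})$. At most $m^{1-\beta}$ vectors have more than $m^\beta$ ones. For each of them we compute all its inner products in time $\Ot(m)$. We replace every other vector by its $r$-th tensor power, which raises all inner products to the power $r$. The new instance has size at most $m^{1+(r-1)\beta}$, so the oracle takes time $\Ot(m^{2-\delta+2(r-1)\beta})=\Ot(m^{2-2\beta})$. Take the $r$-th root of its answer, rounded up for maximization and down for minimization. This has ratio $c^{1/r}\le1+\varepsilon$.
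\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mc}]
The property $\exists x_1\dots\exists x_k\forall y\,\neg\phi$ holds if and only if $\min\#\{y:\phi\}=0$. An algorithm for Sparse OV is an oracle for minimization with $c=\infty$. So the case of odd $k$ is covered by the proof of Theorem~\ref{thm:approx}. For $k=2h$ we prove the bound $\Ot(m^{k-h\delta}+m^{h+1/2})$ by induction on $h$.

First consider the tuples without any adjacent pair. For each adjacent pair $(x,x')\in X_i\times X_j$ with $i<j$, add a new object $y$ to $Y$, together with records $E_i(x,y)$ and $E_j(x',y)$ in new relations $E_1,\dots,E_k$. A unary predicate marks the new objects. On new objects, use the formula $\bigvee_{i<j}(E_i(x_i,y)\wedge E_j(x_j,y))$. On old objects, use $\phi$ with every atom that contains two of the variables $x_i$ set to false. This instance is cross-free and has size $O(m)$. A tuple has value zero in it if and only if the tuple contains no adjacent pair and had value zero before. Lemma~\ref{lem:main} decides whether there is such a tuple in time $\Ot(m^{k-h\delta})$.

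Now consider the tuples with an adjacent pair. For $h=1$, split into regular instances. Lemma~\ref{lem:eval} gives time $\Ot(\min\{ms_2,m^2/s_1\})\le\Ot(m^{3/2})$. For $h\ge2$, fix each of the $O(m)$ adjacent pairs and recurse, in total time $\Ot(m^{k-1-(h-1)\delta}+m^{h+1/2})$. Since $\delta\le1$, this is within the bound.
\end{proof}

\subsection{The Pair Problem}\label{sec:pair}

Let $\Sigma$ be an alphabet of constant size that contains $0$. The \emph{support} of a map $a:Y\to\Sigma$ is $\supp a=\{y:a(y)\ne0\}$. Maps are given by their values on their supports.

\begin{definition}[Pair Problem]
We are given a function $f_y:\Sigma\times\Sigma\to\{0,1\}$ for each $y\in Y$, and two nonempty families $A,B$ of maps $Y\to\Sigma$. The supports have size at most $p\ge1$ in $A$ and at most $q\ge1$ in $B$. The task is to optimize
\[
 \Val(a,b)=\sum_{y\in Y}f_y(a(y),b(y))
\]
over $a\in A$ and $b\in B$. We call $\mu=|A|p$ and $\nu=|B|q$ the \emph{masses} of the instance.
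\end{definition}

Many instances will share the same functions $f_y$. We therefore assume that these functions, the list $Y_0=\{y:f_y(0,0)=1\}$ and the number $|Y_0|$ are already in memory. We regard $Y$ as a subset of $\{0,\dots,2^\lambda-1\}$ with $\lambda=O(\log m)$.

\subsection{Sparse Complementation}\label{sec:toip}

This subsection proves the following bound.

\begin{lemma}\label{lem:pair}
The Pair Problem can be $c$-approximated in time $\Ot(\mu\nu^{1-\delta}+\mu^{1-\delta}\nu)$.
\end{lemma}

We begin with the spreading step.

\begin{lemma}\label{lem:spread}
Let $\mathcal P$ be a family of sets of size at most $q$, and let $K$ be the power of two with $2q\le K<4q$. In time $\Ot(|\mathcal P|q)$ we can assign the elements of $\bigcup\mathcal P$ to $K$ buckets so that every $P\in\mathcal P$ has $O(\log m)$ elements in each bucket.
\end{lemma}
\begin{proof}
We assign the elements one at a time. Let $\rho_P$ be the number of unassigned elements of $P$, and let $z_{P,\beta}$ be the number of its elements in bucket $\beta$. Put
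\[
 \Phi_P=\sum_\beta2^{z_{P,\beta}},\qquad\Psi=\sum_{P\in\mathcal P}(q+\rho_P)\,\Phi_P .
\]
Initially $\Psi\le2qK|\mathcal P|$. Assigning $y$ to bucket $\beta$ changes $\Psi$ by
\[
 \sum_{P\ni y}\big((q+\rho_P-1)\,2^{z_{P,\beta}}-\Phi_P\big).
\]
The average of this change over all $\beta$ is at most zero, because $q+\rho_P-1<2q\le K$.

We find a bucket with nonpositive change by repeatedly passing to a half of the remaining buckets on which the average change is nonpositive. To compute these averages, we maintain for each $P$ the sums of $2^{z_{P,\beta}}$ over all dyadic intervals of buckets. Processing $y$ then takes $O(\log K)$ operations for each $P\ni y$. Since $\Psi$ never increases, all numbers stay polynomially bounded, and at the end $2^{z_{P,\beta}}\le\Psi\le m^{O(1)}$.
\end{proof}

\begin{lemma}[Set Differences as Inner Products]\label{lem:diff}
Let $1\le q\le p$. Let $\mathcal P$ and $\mathcal N$ be families of subsets of $Y$, of sizes at most $q$ and at most $p$, respectively. In time $\Ot(|\mathcal P|q+|\mathcal N|p)$ we can compute $0$-$1$ vectors $P'$ with $\Ot(q)$ ones and $N'$ with $\Ot(p)$ ones such that
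\[
 \langle P',N'\rangle=|P\setminus N|\qquad\text{for all }P\in\mathcal P,\ N\in\mathcal N.
\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:spread} to $\mathcal P$, and let $t=O(\log m)$ be the resulting bound per bucket. For a set $S$, let $S_\beta$ consist of its elements in bucket $\beta$. Elements outside $\bigcup\mathcal P$ lie in no bucket and do not affect $|P\setminus N|$. The coordinates are the triples $(\beta,j,I)$, where $\beta$ is a bucket, $j\in[t]$, and $I$ is a dyadic interval of $\{0,\dots,2^\lambda-1\}$.
\begin{itemize}
\item $P'$ has a one at $(\beta,j,I)$ if the $j$-th smallest element of $P_\beta$ exists and lies in $I$.
\item $N'$ has a one at $(\beta,j,I)$ if $I\in\Dec_1(N_\beta)$.
\end{itemize}
Fix $\beta$ and $j$. As $\Dec_1(N_\beta)$ partitions the complement of $N_\beta$, the coordinates $(\beta,j,\cdot)$ contribute $1$ if the $j$-th element of $P_\beta$ exists and is not in $N$, and $0$ otherwise. Summing over $\beta$ and $j$ gives $|P\setminus N|$. The vector $P'$ has at most $(\lambda+1)q$ ones. By Lemma~\ref{lem:dyadic}, the vector $N'$ has at most $t(K+\lambda p)=\Ot(p)$ ones.
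\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
By symmetry assume $q\le p$. Call a function $F(a,b)$ \emph{representable} if in time $\Ot(\mu+\nu)$ we can compute $0$-$1$ vectors $a'$ with $\Ot(p)$ ones and $b'$ with $\Ot(q)$ ones such that $F(a,b)=\langle a',b'\rangle$. By concatenation, a sum of constantly many representable functions is representable. A function of $a$ alone, or of $b$ alone, with known values in $\{0,\dots,2q\}$ is representable as well: write the value in unary and give the other side $2q$ ones.

\medskip\noindent\emph{Sums over the smaller support.}
For any functions $g_y:\Sigma\times\Sigma\to\{0,1,2\}$ that can be evaluated in time $\Ot(1)$, the sum
\begin{equation}\label{eq:G}
 G(a,b)=\sum_{y\in\supp b}g_y(a(y),b(y))
\end{equation}
is representable. For the terms with $y\in\supp a$, use the coordinates $(y,\sigma,\tau,i)$ with $\sigma,\tau\ne0$ and $1\le i\le g_y(\sigma,\tau)$. Give $a'$ a one there if $a(y)=\sigma$, and give $b'$ a one if $b(y)=\tau$. The other terms add up to
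\[
 \sum_{i=1}^2\big|\{y\in\supp b:g_y(0,b(y))\ge i\}\setminus\supp a\big|,
\]
which is representable by Lemma~\ref{lem:diff}.

\medskip\noindent\emph{The remaining terms.}
Let $Z(a)=\{y:f_y(a(y),0)=1\}$. This set agrees with $Y_0$ outside $\supp a$, so $|Z(a)|$ can be computed in time $\Ot(p)$. We split $A$ into two parts and treat them separately.

In the first part, $|Z(a)|<q$. Then $|Y_0|<p+q$, so we can list $Z(a)$ in time $\Ot(p)$. We have
\[
 \Val(a,b)=|Z(a)\setminus\supp b|+\sum_{y\in\supp b}f_y(a(y),b(y)).
\]
The first term is representable by Lemma~\ref{lem:diff}, with both size bounds equal to $q$. The second has the form~\eqref{eq:G}. So $\Val$ is representable on this part, and we set $\Delta=0$.

In the second part, $|Z(a)|\ge q$. Define $G$ by~\eqref{eq:G} with $g_y(\sigma,\tau)=1+f_y(\sigma,\tau)-f_y(\sigma,0)$. Then
\begin{equation}\label{eq:large}
 \Val(a,b)=\big(|Z(a)|-q\big)+\big(q-|\supp b|\big)+G(a,b).
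\end{equation}
The last two terms add up to a number in $[0,2q]$. Hence $a$ cannot be optimal if $|Z(a)|$ is worse by more than $2q$ than the best such size in this part, and we discard every such $a$. Let $\Delta\ge0$ be the minimum of $|Z(a)|-q$ over the maps that are left. For them, $|Z(a)|-q-\Delta$ lies in $\{0,\dots,2q\}$. By~\eqref{eq:large}, the function $\Val-\Delta$ is representable.

In each part, the optimum is thus $\Delta$ plus the optimum of an inner product instance, with $\Delta\ge0$. It suffices to $c$-approximate that instance.

\medskip\noindent\emph{Calling the oracle.}
Let $\tilde p=\Ot(p)$ and $\tilde q=\Ot(q)$ bound the sizes of the vectors on the two sides. Put $\tilde\mu=|A|\tilde p$ and $\tilde\nu=|B|\tilde q$. Suppose that $\tilde\mu\ge\tilde\nu$; this step does not use $q\le p$, so the other case is symmetric. If $\tilde p>\tilde\nu$, we compute all inner products of each $a'$ by one scan of the other family, in total time $\Ot(\tilde\mu)$. Otherwise we divide the vectors $a'$ into $O(\tilde\mu/\tilde\nu)$ groups of at most $\lfloor\tilde\nu/\tilde p\rfloor$ vectors. We call the oracle on each group together with all vectors $b'$. Each call has size $O(\tilde\nu)$, so the total time is $\Ot((\tilde\mu/\tilde\nu)\,\tilde\nu^{2-\delta})=\Ot(\mu\nu^{1-\delta})$.
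\end{proof}

\subsection{Reducing Formulas to the Pair Problem}\label{sec:topair}

Consider a regular instance with $k=2h$. We write a $k$-tuple as $(u,v)$, with a \emph{left tuple} $u\in X_1\times\dots\times X_h$ and a \emph{right tuple} $v\in X_{h+1}\times\dots\times X_{2h}$. Thus $u_i\in X_i$ and $v_i\in X_{h+i}$. Call $(u,v)$ \emph{separated} if no $u_i$ is adjacent to any $v_j$. The main work is the following lemma.

\begin{lemma}\label{lem:separated}
The optimum over the separated tuples can be $c$-approximated, or their absence detected, in time $\Ot(m^{k-h\delta}s_{h+1}^{\eta_h})$. For a cross-free instance the time is $\Ot(m^{k-h\delta})$.
\end{lemma}

We prove it in three steps and treat the other tuples in a fourth.

\paragraph{Step 1: Writing Tuples as Maps.}
Suppose that $(u,v)$ is separated. Then every atom that contains both a left and a right variable is false. The other atoms are of three kinds.
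\begin{itemize}
\item Atoms without $y$ depend on $u$ alone or on $v$ alone. Call their truth values the \emph{type} of $u$ and of $v$. There are constantly many types.
\item Atoms whose only variable is $y$ depend on neither tuple.
\item The remaining atoms contain $y$ and at least one variable from exactly one side. Let $a_u(y)$ be the set of true atoms of this kind on the left, and $b_v(y)$ the set of those on the right. The empty set plays the role of $0$.
\end{itemize}
For each pair of types there are therefore functions $f_y$, computable in total time $\Ot(m)$, such that
\[
 \Val(u,v)=\sum_{y\in Y}f_y(a_u(y),b_v(y))
\]
for all separated tuples of these types. If $a_u(y)\ne0$, then $y$ shares a record with some $u_i$. So $a_u$ has support size at most $p:=hs_1$ and can be computed in time $\Ot(p)$. Likewise $b_v$ has support size at most $q:=hs_{h+1}$ and can be computed in time $\Ot(q)$.

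Consequently, a rectangle $A\times B$ of separated tuples gives constantly many instances of the Pair Problem, with masses at most $|A|p$ and $|B|q$. Put
\[
 g_L=s_2\cdots s_h,\qquad g_R=s_{h+2}\cdots s_{2h},
\]
where empty products are $1$. The total masses of the two sides are at most
\begin{equation}\label{eq:masses}
 M_L:=p\,n_1\cdots n_h=\Theta(m^h/g_L),\qquad M_R:=q\,n_{h+1}\cdots n_{2h}=\Theta(m^h/g_R).
\end{equation}

\paragraph{Step 2: Covering the Separated Tuples by Rectangles.}
Regard $X_i$ as a subset of $\{0,\dots,n_i-1\}$. For $i\in[h]$ define
\begin{align*}
 N_i(v)&=\{x\in X_i:x\text{ is adjacent to some }v_j\text{ with }j\ge i\},\\
 N_{h+i}(u)&=\{x\in X_{h+i}:x\text{ is adjacent to some }u_j\text{ with }j>i\}.
\end{align*}
Each pair of a left and a right position is accounted for in exactly one of these sets. So $(u,v)$ is separated if and only if
\begin{equation}\label{eq:sep}
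 u_i\notin N_i(v)\quad\text{and}\quad v_i\notin N_{h+i}(u)\qquad\text{for all }i\in[h].
\end{equation}
Define the powers of two
\[
 r_i=\min\{s_{h+i},n_i\}\quad(i\le h),\qquad
 r_{h+i}=\min\{s_{i+1},n_{h+i}\}\quad(i<h),\qquad
 r_{2h}=1 .
\]
Because $s_1\ge\dots\ge s_k$, we have $|N_i(\cdot)|\le hr_i$ for every $i\in[k]$. In a cross-free instance all sets $N_i(\cdot)$ are empty, and we put $r_i=1$ for all $i$ instead. Write $\Dec^i(\cdot)=\Dec_{r_i}(N_i(\cdot))$, taken within $\{0,\dots,n_i-1\}$. By Lemma~\ref{lem:dyadic}, it consists of $\Ot(r_i)$ intervals of length at most $n_i/r_i$. We precompute, without repetitions, the neighbors of each object in each $X_i$. Then $\Dec^i(\cdot)$ can be listed in time $\Ot(r_i)$.

For each sequence $I=(I_1,\dots,I_k)$ of dyadic intervals, let
\begin{align*}
 A_I&=\{u:u_i\in I_i\text{ and }I_{h+i}\in\Dec^{h+i}(u)\text{ for all }i\in[h]\},\\
 B_I&=\{v:v_i\in I_{h+i}\text{ and }I_i\in\Dec^i(v)\text{ for all }i\in[h]\}.
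\end{align*}
We claim that the union of the rectangles $A_I\times B_I$ is exactly the set of separated tuples. If $(u,v)\in A_I\times B_I$, then $u_i\in I_i\in\Dec^i(v)$ and $v_i\in I_{h+i}\in\Dec^{h+i}(u)$, which gives~\eqref{eq:sep}. Conversely, suppose that~\eqref{eq:sep} holds. Let $I_i$ be the member of $\Dec^i(v)$ that contains $u_i$, and let $I_{h+i}$ be the member of $\Dec^{h+i}(u)$ that contains $v_i$. Then $(u,v)\in A_I\times B_I$.

The algorithm lists, for each left or right tuple, all $I$ for which it belongs to $A_I$ or $B_I$, and sorts these memberships by $I$. It applies Step~1 and Lemma~\ref{lem:pair} to each nonempty rectangle and returns the best answer. By the claim, this is a $c$-approximation for the separated tuples.

\paragraph{Step 3: Bounding the Running Time.}
Put $r_L=r_1\cdots r_h$ and $r_R=r_{h+1}\cdots r_{2h}$, and let $\mu_I=|A_I|p$ and $\nu_I=|B_I|q$. A left tuple $u$ lies in $\Ot(r_R)$ of the sets $A_I$: there are $O(\log m)$ choices for each $I_i\ni u_i$ and $\Ot(r_{h+i})$ choices for each $I_{h+i}$. The same count applies to right tuples, so
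\[
 \sum_I\mu_I=\Ot(M_Lr_R),\qquad\sum_I\nu_I=\Ot(M_Rr_L).
\]
If the rectangle $A_I\times B_I$ is nonempty, then $|I_i|\le n_i/r_i$ for all $i\in[k]$, and hence
\[
 \mu_I\le M_L/r_L,\qquad\nu_I\le M_R/r_R .
\]
Summing the bound of Lemma~\ref{lem:pair} over the nonempty rectangles gives
\begin{equation}\label{eq:time}
 \Ot\Big(M_Lr_R\Big(\frac{M_R}{r_R}\Big)^{1-\delta}+M_Rr_L\Big(\frac{M_L}{r_L}\Big)^{1-\delta}\Big)
 =\Ot\big(M_LM_R^{1-\delta}r_R^\delta+M_RM_L^{1-\delta}r_L^\delta\big).
\end{equation}
Building the rectangles and the maps takes time $\Ot(m+M_Lr_R+M_Rr_L)$. This is within~\eqref{eq:time}, because $r_R\le M_R$, $r_L\le M_L$ and $m\le M_L$.

For a cross-free instance $r_L=r_R=1$, and by~\eqref{eq:masses} the time is $\Ot(m^{k-h\delta})$. In general, the choice of the $r_i$ gives
\[
 r_R\le g_L,\qquad r_L\le s_{h+1}\,g_R .
\]
Substituting these bounds and~\eqref{eq:masses} into~\eqref{eq:time}, we obtain
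\[
 \Ot\Big(m^{k-h\delta}\cdot\frac{s_{h+1}^\delta}{(g_Lg_R)^{1-\delta}}\Big).
\]
Since $g_Lg_R\ge g_L\ge s_{h+1}^{h-1}$, the fraction is at most
\[
 s_{h+1}^{\delta-(h-1)(1-\delta)}=s_{h+1}^{1-h(1-\delta)}\le s_{h+1}^{\eta_h}.
\]
This proves Lemma~\ref{lem:separated}.\qed

\paragraph{Step 4: Tuples That Are Not Separated.}
The remaining tuples contain an adjacent pair, which we enumerate.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Split the instance into regular ones, each with $s_1\le2D$. Lemma~\ref{lem:separated} handles the separated tuples within the claimed time. In a cross-free instance all tuples are separated, so that case is complete. For the other tuples we use induction on $h$.

If $h=1$, these tuples are the adjacent pairs. Lemma~\ref{lem:eval} evaluates them exactly in time $\Ot(mD)$. As $D\le m$, we have $mD\le m^{2-\delta}D^\delta$, and $\eta_1=\delta$.

If $h\ge2$, we go through the at most $h^2m$ adjacent pairs consisting of a left and a right object. For each pair we fix both variables and apply the induction hypothesis to the other $k-2$. This covers every tuple that is not separated. Since $\eta_{h-1}\le\eta_h+1-\delta$, the total time is
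\[
 \Ot\big(m\cdot m^{k-2-(h-1)\delta}D^{\eta_{h-1}}\big)
 \le\Ot\big(m^{k-h\delta}D^{\eta_h}(D/m)^{1-\delta}\big)
 \le\Ot\big(m^{k-h\delta}D^{\eta_h}\big).
\]
The best of all the answers is a $c$-approximation.
\end{proof}

\appendix
\section{Evaluating Single Pairs}\label{app:eval}

The argument is a variant of the baseline algorithm in~\cite{GIKW19,BCFK21}.

\begin{proof}[Proof of Lemma~\ref{lem:eval}]
Let $\tau$ be one of the constantly many truth assignments to the atoms that do not contain $y$. Obtain $\phi_\tau(x_1,y)$ from $\phi$ by substituting $\tau$ and setting every atom that contains both $x_2$ and $y$ to false. Obtain $\phi^0_\tau(y)$ by also setting every atom that contains both $x_1$ and $y$ to false.

First count the objects $y$ that satisfy $\phi^0_\tau$. For a given $x_1$, the formulas $\phi_\tau(x_1,y)$ and $\phi^0_\tau(y)$ agree unless $y$ shares a record with $x_1$. Correcting the count at these $y$ gives $C_\tau(x_1)=\#\{y:\phi_\tau(x_1,y)\}$. The degrees in $X_1$ sum to at most $m$, so this preprocessing takes time $\Ot(m)$.

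Given a pair $(x_1,x_2)$, look up the assignment $\tau$ that it induces. The formulas $\phi(x_1,x_2,y)$ and $\phi_\tau(x_1,y)$ agree unless $y$ shares a record with $x_2$. There are at most $s_2$ such $y$, and correcting $C_\tau(x_1)$ at them gives $\Val(x_1,x_2)$ in time $\Ot(s_2)$. The last two bounds of the lemma follow because there are at most $m$ adjacent pairs and at most $4m^2/(s_1s_2)$ pairs in total.
\end{proof}

\end{document}
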